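# Short proofs of the multi-valued pull-back theorem and of the quasiregularity of the multi-valued inverse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soultanis proved that the pull-back of invariant forms by multi-valued Sobolev maps commutes with the exterior derivative. He also proved that the multi-valued inverse of a proper quasiregular map is a quasiregular curve. We give short, independent proofs of both theorems. The first rests on one explicit smooth map that merges nearby points of a tuple. The second rests on one integration by parts.

## 1. Introduction

Let $V=(\mathbb R^n)^Q$, on which the symmetric group $S_Q$ acts by permuting the factors. "Invariant" and "equivariant" refer to this action. Almgren's space of unordered tuples is $\mathcal A_Q=V/S_Q$, with the metric
$$\mathcal G([y],[z])=\min_{\sigma\in S_Q}|y-\sigma z|.$$
Sobolev maps into $\mathcal A_Q$, their differentials and their pull-backs are defined in Section 2. We prove the two main results of [S], Theorems 1.1 and 1.2 there.

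**Theorem 1.** Let $U\subset\mathbb R^m$ be open, $1\le p\le\infty$, and $f\in W^{1,p}_{\rm loc}(U,\mathcal A_Q)$. Let $\omega$ be a smooth invariant $k$-form on $V$. Suppose that $\omega$ and $d\omega$ are bounded, or that $f$ is locally bounded. If $p\ge k+1$, or if $p\ge k$ and $d\omega=0$, then $f^*\omega\in L^{p/k}_{\rm loc}$ and
$$d(f^*\omega)=f^*(d\omega)\quad\text{weakly}.\tag{1}$$

The statement in [S] leaves boundedness implicit, but its proof uses the sup norms of the forms. Some such hypothesis is necessary even when $Q=n=1$. The function $f(x)=\log\log(1/|x|)$ is in $W^{1,2}$ near $0\in\mathbb R^2$, yet it pulls $\exp(2e^t)\,dt$ back to a form that is not locally integrable.

Now let $n\ge2$ and let $\Omega\subset\mathbb R^n$ be open. A continuous map $f\in W^{1,n}_{\rm loc}(\Omega,\mathbb R^n)$ is *quasiregular* if $\|Df\|^n\le KJ_f$ a.e. for some constant $K$. Its inner distortion $K_I$ is the least constant such that
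$$J_f\le K_I\min_{|v|=1}|Df\,v|^n\quad\text{a.e.}\tag{2}$$
Write $\iota(f,x)$ for the local index. We call $f$ *proper of degree $Q$* if it is proper as a map onto $\Omega'=f(\Omega)$ and $\sum_{x\in f^{-1}(y)}\iota(f,x)=Q$ for all $y\in\Omega'$. The *multi-valued inverse* $F:\Omega'\to\mathcal A_Q$ sends $y$ to the tuple of its preimages, each preimage $x$ repeated $\iota(f,x)$ times. Let $\omega_0$ be the invariant $n$-form on $V$ given by the sum of the volume forms of the $Q$ factors, and let $\|\omega_0\|$ be its comass.

**Theorem 2.** Let $f$ be a proper quasiregular map of degree $Q$. Then $F$ is continuous, $F\in W^{1,n}_{\rm loc}(\Omega',\mathcal A_Q)$, and
$$(\|\omega_0\|\circ F)\,\|DF\|^n\le Q^{n/2-1}K_I\,{\star F^*\omega_0}\quad\text{a.e. in }\Omega'.$$

### Previous proofs

To my knowledge, the only previous proofs of the full statements are those in [S].

There Theorem 1 is first proved for Lipschitz maps, by induction on $Q$. The induction uses local splitting of multi-valued maps, density of tensor products of forms, and an interpolation between $f$ and its barycenter. Lusin-type Lipschitz approximation then gives the Sobolev case.

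The Lipschitz case can also be deduced from the boundary formula for multi-valued graphs, applied to the $Q!$-valued map that lists all orderings of $f$. That formula is due to Almgren [A]. The simpler proof by De Lellis and Spadaro [DS2, Theorem 2.1] uses inductions on both $m$ and $Q$, a cone-like extension lemma, and compactness of integral currents.

The proof of Theorem 2 in [S] uses path lifting, Poletsky's modulus inequality, quasiconformality of the local inverses off the branch set, and a Vitali covering.

### What is new

For Theorem 1 we leave the map alone and approximate the form. An explicit map (Lemma 4) turns $\omega$ into a sum of forms $a_0\,da_1\wedge\dots\wedge da_k$ with invariant functions $a_i$. For these, (1) is a classical identity for real-valued Sobolev functions. No induction, Lipschitz approximation or theory of currents is needed. Merging nearby points is an old idea in Almgren's theory, and the interpolation in [S] is an instance of it. The closed formula and its use on forms appear to be new.

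For Theorem 2 we test $F$ against Lipschitz functions on $\mathbb R^n$ and integrate by parts. This replaces all four tools listed above, and it assumes no Sobolev regularity of any inverse map. Testing in this way is borrowed from the slicing estimates of Ambrosio–Kirchheim [AK] and Jerrard–Soner [JS]. The integration by parts is a case of the duality between push-forward and pull-back; compare [KP, Lemma 5.9]. No result of these papers, or of [S], is used below.

## 2. Definitions and standard facts

We use three textbook facts about real-valued Sobolev functions.

* **(S1)** Suppose $v\in L^p_{\rm loc}$ is the supremum or infimum of countably many $v_i\in W^{1,p}_{\rm loc}$ with $|\nabla v_i|\le h\in L^p_{\rm loc}$. Then $v\in W^{1,p}_{\rm loc}$ and $|\nabla v|\le h$.
* **(S2)** If $u_0,\dots,u_k\in W^{1,k+1}_{\rm loc}$, then $d(u_0\,du_1\wedge\dots\wedge du_k)=du_0\wedge\dots\wedge du_k$ weakly. (Mollify and use Hölder's inequality.)
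* **(S3)** A Sobolev function is approximately differentiable a.e., and its approximate and weak differentials agree a.e.

A measurable map $f:U\to\mathcal A_Q$ belongs to $W^{1,p}_{\rm loc}$ if there is $h\in L^p_{\rm loc}$ such that, for every 1-Lipschitz $a:\mathcal A_Q\to\mathbb R$,
$$a\circ f\in W^{1,p}_{\rm loc}\quad\text{and}\quad|\nabla(a\circ f)|\le h\ \text{ a.e.}$$
The definition in [DS1, Definition 0.5] asks this only of the distance functions $\mathcal G(\cdot,T)$. The two agree by (S1), since $a=\inf_T\,(a(T)+\mathcal G(\cdot,T))$ with $T$ in a countable dense set.

For $z\in V$ put
$$V_z=\{y\in V:\ y_i=y_j\text{ whenever }z_i=z_j\}.$$
A permutation that fixes $z$ fixes $V_z$ pointwise. Let $B_z$ be an open ball centered at $z$ whose radius is at most $|\sigma z-z|/4$ for every $\sigma$ with $\sigma z\ne z$. Then
$$\sigma B_z\cap B_z\neq\emptyset\quad\Longrightarrow\quad\sigma z=z.\tag{3}$$

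The next lemma is known [DS1, Corollary 2.7] and is needed to define $f^*\omega$. We include a proof for completeness.

**Lemma 3.** Let $f\in W^{1,p}_{\rm loc}(U,\mathcal A_Q)$. For a.e. $x$ there are $y\in V$ and a linear map $L:\mathbb R^m\to V_y$ such that $f(x)=[y]$, $\|L\|\le C(n,Q)\,h(x)$, and
$$\mathcal G\big(f(x+v),[y+Lv]\big)=o(|v|)$$
as $v\to0$ in a set of density one at $0$. The pair $(y,L)$ is unique up to replacement by $(\sigma y,\sigma L)$.

*Proof.* Put $D_z=B_z\cap V_z$. By the choice of radius, $y\mapsto[y]$ is isometric on $D_z$, and $V_y=V_z$ for $y\in D_z$. Extend the inverse of this isometry, coordinate by coordinate, to a $C(n,Q)$-Lipschitz map $a:\mathcal A_Q\to V_z$.

On the set $f^{-1}([D_z])$ we have $f=[a\circ f]$. By (S3), the pair $y=a(f(x))$, $L=D(a\circ f)(x)$ works at a.e. point of this set. Countably many $D_z$ cover $V$, because $D_z$ is open in $V_z$ and only finitely many subspaces $V_z$ occur. Given $y$, the isometry on $D_y$ shows that $L$ is unique. ∎

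Set $\|Df(x)\|=\|L\|$, the operator norm. For an invariant $k$-form $\omega$, set
$$(f^*\omega)_x(v_1,\dots,v_k)=\omega_y(Lv_1,\dots,Lv_k).$$
By invariance this does not depend on the choice of $(y,L)$. It is measurable by the construction above, it respects wedge products, and
$$|(f^*\omega)_x|\le C\,|\omega_y|\,h(x)^k.\tag{4}$$
An invariant $a\in C_c^\infty(V)$ is a Lipschitz function on $\mathcal A_Q$. By Lemma 3, $a\circ f$ has approximate differential $da_y\circ L$ at $x$. Hence (S3) gives
$$f^*(da)=d(a\circ f).\tag{5}$$

## 3. Proof of Theorem 1

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Constants $C$ do not depend on $\varepsilon$.

**Lemma 4.** There are smooth equivariant maps $\Phi_\varepsilon:V\to V$, $\varepsilon>0$, with the following properties.

* **(a)** $|\Phi_\varepsilon(y)-y|\le C\varepsilon$ and $\|D\Phi_\varepsilon(y)\|\le C$ for all $y$.
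* **(b)** For every $z$, the map $\Phi_\varepsilon$ sends a neighborhood of $z$ into $V_z$.
* **(c)** For each fixed $z$ and all sufficiently small $\varepsilon$, we have $\Phi_\varepsilon(z)=z$, and $D\Phi_\varepsilon(z)$ is the identity on $V_z$.

*Proof.* Join each pair of indices $i,j$ independently with probability $\chi(|y_i-y_j|/\varepsilon)$, move every point to the barycenter of its connected component, and take the expectation.

Explicitly, for a graph $\Gamma$ on $\{1,\dots,Q\}$, let $P_\Gamma:V\to V$ be the linear map that replaces $y_i$ by the mean of the $y_j$ over the component of $i$. Define
$$w_\Gamma(y)=\prod_{\{i,j\}\in\Gamma}\chi\Big(\frac{|y_i-y_j|}{\varepsilon}\Big)\prod_{\{i,j\}\notin\Gamma}\Big(1-\chi\Big(\frac{|y_i-y_j|}{\varepsilon}\Big)\Big),
\qquad
\Phi_\varepsilon(y)=\sum_\Gamma w_\Gamma(y)\,P_\Gamma y.$$
The weights are smooth and nonnegative, they sum to $1$, and $|\nabla w_\Gamma|\le C/\varepsilon$. The construction commutes with relabeling, so $\Phi_\varepsilon$ is equivariant.

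(a) On the support of $w_\Gamma$, every edge $\{i,j\}$ of $\Gamma$ has $|y_i-y_j|\le2\varepsilon$. Hence $|P_\Gamma y-y|\le C\varepsilon$ there. Both bounds follow from the identity
$$\Phi_\varepsilon(y)-y=\sum_\Gamma w_\Gamma(y)(P_\Gamma y-y)$$
and the product rule.

(b) If $|y_i-y_j|\le\varepsilon$, every graph of nonzero weight contains $\{i,j\}$, so $\Phi_\varepsilon(y)_i=\Phi_\varepsilon(y)_j$. This applies whenever $z_i=z_j$ and $|y-z|<\varepsilon/2$.

(c) Suppose $2\varepsilon$ is smaller than every nonzero $|z_i-z_j|$. Near $z$, the only graph of nonzero weight is $\Gamma=\{\{i,j\}:z_i=z_j\}$. So $\Phi_\varepsilon=P_\Gamma$ near $z$, and $P_\Gamma$ is the identity on $V_z$. ∎

**Lemma 5.** Let $\omega$ be a smooth invariant $k$-form and let $\eta\in C_c^\infty(V)$ be invariant. Then $\eta\,\Phi_\varepsilon^*\omega$ is a finite sum of forms $a_0\,da_1\wedge\dots\wedge da_k$ with invariant $a_i\in C_c^\infty(V)$.

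*Proof.* Given $z$, use (b) to choose a ball $B\subset B_z$ centered at $z$ with $\Phi_\varepsilon(B)\subset V_z$. On the invariant open set $W=\bigcup_\sigma\sigma B$, define
$$\Psi(\sigma y)=\Phi_\varepsilon(y),\qquad y\in B,\ \sigma\in S_Q.$$
This is well defined. Indeed, if $y$ and $\sigma y$ both lie in $B$, then $\sigma$ fixes $V_z$ pointwise by (3), so $\Phi_\varepsilon(\sigma y)=\sigma\Phi_\varepsilon(y)=\Phi_\varepsilon(y)$.

The real coordinates $\Psi^1,\dots,\Psi^{nQ}$ of $\Psi$ are invariant functions. On $\sigma B$ we have $\Psi=\sigma^{-1}\circ\Phi_\varepsilon$. Hence $\Psi$ is smooth, and the invariance of $\omega$ gives
$$\Phi_\varepsilon^*\omega=\Psi^*\omega=\sum_{i_1<\dots<i_k}(\omega_{i_1\dots i_k}\circ\Psi)\,d\Psi^{i_1}\wedge\dots\wedge d\Psi^{i_k}\quad\text{on }W.$$

Finitely many such sets $W$ cover $\operatorname{spt}\eta$. Using a subordinate partition of unity, averaged over $S_Q$, we may assume that $\operatorname{spt}\eta$ lies in one $W$. Multiply the last display by $\eta$. Then replace each $d\Psi^i$ by $d(\zeta\Psi^i)$, where $\zeta\in C_c^\infty(W)$ is invariant and equals $1$ near $\operatorname{spt}\eta$. ∎

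*Proof of Theorem 1.* The integrability of $f^*\omega$ follows from (4).

**The case $p\ge k+1$.** We prove (1) whenever $f$ is locally bounded or
$$|\omega_y|\le C(1+|y|)\quad\text{and}\quad|(d\omega)_y|\le C\qquad\text{for all }y.\tag{6}$$
The first alternative reduces to the second. Since (1) is local, we may assume that $f$ is bounded, and then multiply $\omega$ by a radial cutoff equal to $1$ near the values of $f$. So assume (6).

For $0<\varepsilon\le1$ put
$$\omega^\varepsilon=\chi(\varepsilon|y|)\,\Phi_\varepsilon^*\omega.$$
By Lemma 5, $\omega^\varepsilon$ is a finite sum of forms $a_0\,da_1\wedge\dots\wedge da_k$. Apply (5), and (S2) with $u_i=a_i\circ f$, to each term. This gives
$$d(f^*\omega^\varepsilon)=f^*(d\omega^\varepsilon)\quad\text{weakly}.\tag{7}$$

Let $x,y,L$ be as in Lemma 3. For small $\varepsilon$ the cutoff equals $1$ near $y$. Since $L$ takes values in $V_y$, (c) also gives $\Phi_\varepsilon(y)=y$ and $D\Phi_\varepsilon(y)L=L$. Thus, for a.e. $x$,
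$$(f^*\omega^\varepsilon)_x=(f^*\omega)_x\quad\text{and}\quad(f^*d\omega^\varepsilon)_x=(f^*d\omega)_x\qquad\text{for all small }\varepsilon.$$

The cutoff has gradient at most $C\varepsilon$ and is supported in $\{|y|\le2/\varepsilon\}$. So (a) and (6) give $|\omega^\varepsilon_y|\le C(1+|y|)$ and $|d\omega^\varepsilon|\le C$. By (4),
$$|f^*\omega^\varepsilon|\le C\big(1+\mathcal G(f,[0])\big)h^k,\qquad|f^*d\omega^\varepsilon|\le Ch^{k+1}.$$
Both bounds are locally integrable because $p\ge k+1$. Dominated convergence in (7) proves (1).

**The case $p\ge k$ and $d\omega=0$.** If $k=0$, the previous case applies. If $k\ge1$, the Poincaré lemma gives $\omega=d\tau$ with
$$\tau_y(v_1,\dots,v_{k-1})=\int_0^1t^{k-1}\omega_{ty}(y,v_1,\dots,v_{k-1})\,dt.$$
The $(k-1)$-form $\tau$ is smooth and invariant, and it satisfies (6) if $\omega$ is bounded. The previous case, applied to $\tau$, gives $f^*\omega=d(f^*\tau)$. Hence $d(f^*\omega)=0$ weakly. ∎

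## 4. Proof of Theorem 2

For $u:\mathbb R^n\to\mathbb R$, define $\hat u:\mathcal A_Q\to\mathbb R$ by $\hat u([s])=\sum_ju(s_j)$. These functions suffice to detect Sobolev regularity.

**Lemma 6.** Let $F:U\to\mathcal A_Q$ be continuous and let $h\in L^p_{\rm loc}(U)$. Suppose that $\hat u\circ F\in W^{1,p}_{\rm loc}$ and $|\nabla(\hat u\circ F)|\le h$ for every 1-Lipschitz $u:\mathbb R^n\to\mathbb R$. Then $F\in W^{1,p}_{\rm loc}(U,\mathcal A_Q)$.

*Proof.* Put $\rho(S,T)=\sup_u\,(\hat u(S)-\hat u(T))$, where $u$ runs over the 1-Lipschitz functions. The supremum is unchanged if $u$ runs over a fixed countable subfamily that is dense for locally uniform convergence. Clearly $\rho\le\sqrt Q\,\mathcal G$. We claim the following crude form of Kantorovich duality:
$$\mathcal G\le\sqrt Q\,\rho.\tag{8}$$

Let $S=[s]$ and $T=[t]$ be distinct, and put $r=\min_\sigma\max_j|s_j-t_{\sigma(j)}|$. Then $\mathcal G(S,T)\le\sqrt Q\,r$, and no matching has all its distances less than $r$. By Hall's marriage theorem there is an index set $I$ such that fewer than $|I|$ of the $t_j$ lie at distance less than $r$ from $E=\{s_i:i\in I\}$. For $u=(r-\operatorname{dist}(\cdot,E))_+$ we get $\hat u(S)\ge|I|r$ and $\hat u(T)\le(|I|-1)r$. So $\rho(S,T)\ge r$, which proves (8).

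By (S1), each function $\rho(F(\cdot),T)$ is in $W^{1,p}_{\rm loc}$ with gradient bounded by $h$. If $a:\mathcal A_Q\to\mathbb R$ is 1-Lipschitz, the two comparisons between $\rho$ and $\mathcal G$ give
$$a\circ F=\inf_T\big(a(T)+\sqrt Q\,\rho(F(\cdot),T)\big),$$
with $T$ in a countable dense set. By (S1) again, $a\circ F\in W^{1,p}_{\rm loc}$ and $|\nabla(a\circ F)|\le\sqrt Q\,h$. ∎

Now let $f$ be as in Theorem 2. We use only the following basic properties of quasiregular maps; see [R, Chapter I].

* **(Q1)** The map $f$ is open and discrete, and $\iota(f,\cdot)\ge1$. For a ball $B\Subset\Omega$, the sum $\sum_{x\in B\cap f^{-1}(y)}\iota(f,x)$ is the Brouwer degree, so it is locally constant in $y\notin f(\partial B)$.
* **(Q2)** The map $f$ is differentiable a.e. If it is differentiable at $x$ and $J_f(x)>0$, then $\iota(f,x)=1$.
* **(Q3)** If $g$ is measurable, and $g\ge0$ or $gJ_f\in L^1$, then
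$$\int_\Omega gJ_f\,dx=\int_{\Omega'}\sum_{x\in f^{-1}(y)}g(x)\,dy.$$
In particular, $f$ maps null sets to null sets.

**Step 1: continuity.** Fix $y\in\Omega'$. Let $r$ be so small that the closed balls $\overline B(x,r)$, $x\in f^{-1}(y)$, are disjoint and lie in $\Omega$. By (Q1), for $z$ near $y$ the ball $B(x,r)$ contains exactly $\iota(f,x)$ of the points of $F(z)$. This accounts for all $Q$ points, so $\mathcal G(F(z),F(y))\le\sqrt Q\,r$.

**Step 2: the pointwise inequality.** Let $Z$ be the set of points where $f$ is not differentiable, or $J_f\le0$, or (2) fails. Since $J_f=0$ a.e. on $Z$, (Q3) shows that $f(Z)$ is null.

Fix $y\in\Omega'\setminus f(Z)$. By (Q2), $y$ has $Q$ distinct preimages $x_1,\dots,x_Q$. Put $A_j=Df(x_j)^{-1}$. By Step 1, for $z$ near $y$ we can write $F(z)=[g_1(z),\dots,g_Q(z)]$, with $g_j(z)\to x_j$ as $z\to y$. Differentiability of $f$ at $x_j$ gives
$$z-y=Df(x_j)(g_j(z)-x_j)+o(|g_j(z)-x_j|).$$
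Hence $g_j(z)=x_j+A_j(z-y)+o(|z-y|)$. So $F$ is differentiable at $y$ with differential $(A_1,\dots,A_Q)$, and $\star F^*\omega_0=\sum_j\det A_j$.

Inequality (2) at $x_j$ says exactly that $\|A_j\|^n\le K_I\det A_j$. Put $H(y)=(\sum_j\|A_j\|^2)^{1/2}$. By Hölder's inequality,
$$\|DF\|^n\le H^n\le Q^{n/2-1}\sum_j\|A_j\|^n\le Q^{n/2-1}K_I\sum_j\det A_j.\tag{9}$$

This is the asserted inequality, because $\|\omega_0\|=1$. Indeed, for unit vectors $v^1,\dots,v^n\in V$, the Hadamard and Cauchy–Schwarz inequalities give
$$|\omega_0(v^1,\dots,v^n)|\le\sum_j|v^1_j|\,|v^2_j|\le1,$$
with equality for an orthonormal basis of one factor.

For compact $E\subset\Omega'$, apply (Q3) to $g=1/J_f$ on $f^{-1}(E)\setminus Z$ and $g=0$ elsewhere. This gives $\int_E\sum_j\det A_j\,dy\le|f^{-1}(E)|$, which is finite by properness. So (9) shows that $H\in L^n_{\rm loc}(\Omega')$.

**Step 3: Sobolev regularity.** Let $u:\mathbb R^n\to\mathbb R$ be 1-Lipschitz, let $\varphi\in C_c^\infty(\Omega')$, and let $1\le i\le n$. By properness, $v=u\cdot(\varphi\circ f)$ is a compactly supported function in $W^{1,n}(\Omega)$. Write $f=(f^1,\dots,f^n)$. By (S2),
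$$\int_\Omega df^1\wedge\dots\wedge df^{i-1}\wedge dv\wedge df^{i+1}\wedge\dots\wedge df^n=0.$$
The integrand vanishes a.e. on $\{J_f=0\}$, since $Df=0$ a.e. there and $n\ge2$. On $\{J_f>0\}$, Cramer's rule shows that it equals a.e.
$$(Dv\,Df^{-1}e_i)\,J_f=\Big(u\cdot(\partial_i\varphi)\circ f+(\varphi\circ f)\,Du\,Df^{-1}e_i\Big)J_f.$$
Changing variables by (Q3), we obtain
$$\int_{\Omega'}(\hat u\circ F)\,\partial_i\varphi\,dy=-\int_{\Omega'}\varphi\,\sum_jDu(x_j)A_je_i\,dy.$$
Thus $\hat u\circ F$ has weak differential $\sum_jDu(x_j)A_j$. Its norm is at most $\sum_j\|A_j\|\le\sqrt Q\,H$, which lies in $L^n_{\rm loc}$ and does not depend on $u$. Lemma 6 gives $F\in W^{1,n}_{\rm loc}(\Omega',\mathcal A_Q)$. ∎

**Remark (upper gradients).** In [S], the size of $DF$ is measured by the minimal $n$-weak upper gradient. This is at most $\|DF\|$, so Theorem 2 covers that formulation.

To see this, apply Fuglede's theorem to the countably many continuous Sobolev functions $\hat u\circ F$ used in Lemma 6. Along $n$-almost every unit-speed curve $\gamma$, they are all absolutely continuous, with derivatives bounded by $\sqrt Q\,H\circ\gamma\in L^1$. Also, $n$-almost every $\gamma$ spends zero time in the null set $f(Z)$. For such $\gamma$, the curve $F\circ\gamma$ is absolutely continuous by (8), and its speed is at most $\|DF\|\circ\gamma$ a.e. by Step 2.

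**Remark (sharpness).** The constant in Theorem 2 is attained for every $n\ge2$ and $Q\ge1$. For the winding map $(r,\theta,x')\mapsto(r,Q\theta,x')$ in cylindrical coordinates, $K_I=Q$, $\|DF\|=\sqrt Q$ and $\star F^*\omega_0=1$.
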